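\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}

\title[Satellite knots and spanning trees]{On satellite knots, unknotting arcs and spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An unknotting crossing in a reduced alternating diagram $D$ determines a knot $K_D$ with an L-space surgery. Donald, McCoy and Vafaee proved that $K_D$ is a satellite exactly when $D$ contains a substantial Conway sphere. We give a short proof. A count of spanning trees shows that a substantial sphere lifts to a companion torus in which $K_D$ has winding number at least two. This replaces both the classification of almost alternating diagrams of the unknot and the input from Heegaard Floer homology.
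\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

An \emph{L-space knot} is a knot in $S^3$ on which some positive surgery yields an L-space. Alternating knots of unknotting number one supply many examples. Their double branched covers are L-spaces \cite{OS}, and the Montesinos trick \cite{Mon} exhibits these covers as half-integer surgeries on knots in $S^3$. Donald, McCoy and Vafaee \cite{DMV} determined which of the resulting knots are satellites. Our purpose is to give a simpler proof of their theorem.

Throughout, $D$ is a reduced alternating knot diagram on $S^2\subset S^3$, and $c$ is a crossing whose change produces a diagram $D'$ of the unknot. We use the same letter for a diagram and its knot, and write $\Sigma$ for double branched covers. The \emph{unknotting arc} $\kappa$ is the vertical arc between the two strands at $c$. Its preimage in $\Sigma(D')=S^3$ is a knot $K_D$, and $\D$ denotes the set of knots that arise in this way. As $D$ and $D'$ differ only near $\kappa$, we may identify $S^3\setminus K_D$ with the double cover of $S^3\setminus\kappa$ branched along $D$.

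\begin{defn}[\cite{DMV}]
A Conway sphere is \emph{visible} if it meets $S^2$ in one circle, which avoids the crossings and carries the four points of intersection with $D$. The side containing $\kappa$ is its \emph{interior} and the other side is its \emph{exterior}. A visible sphere is \emph{substantial} if its interior has at least two crossings and its exterior is not a rational tangle.
\end{defn}

\begin{thm}[Donald--McCoy--Vafaee]\label{thm:main}
For a reduced alternating diagram $D$ with an unknotting crossing $c$, the following are equivalent:
\begin{enumerate}[(i)]
\item $K_D$ is a satellite knot;
\item there is a substantial Conway sphere in $D$.
\end{enumerate}
\end{thm}

\begin{rmk}
Reducedness is part of the definition of $\D$ in \cite{DMV}, and it cannot be dropped. Adding a kink next to $c$ creates a substantial sphere whenever $K_D$ is non-trivial.
\end{rmk}

Most of the work in \cite{DMV} goes into $(ii)\Rightarrow(i)$. The interior of the sphere is analysed by an induction based on Tsukamoto's structure theorem for almost alternating diagrams of the unknot \cite{Tsu}. The resulting satellite operation is then shown to be non-trivial by iterating it and applying McCoy's bound on alternating surgery slopes \cite{McC}, which rests on Heegaard Floer homology and Donaldson's theorem. We replace all of this with the observation that $\det D'=1$ forces a certain $2\times2$ determinant of spanning tree counts to be at least $2$. That determinant is a lower bound for the square of the winding number.

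Up to signs, the matrix in question is the tangle invariant of Chung and Lin \cite{CL}. It extends an invariant of Krebes \cite{Kre}, which Ruberman \cite{Rub} studied through the homology of double branched covers. That such determinants of tree counts are squares is familiar from electrical networks \cite{BSST}.

For $(i)\Rightarrow(ii)$ we keep the outline of \cite{DMV}: an equivariant torus descends to a Conway sphere, which is either visible or hidden. This dichotomy is due to Menasco \cite{Men}; see also \cite{Thi}. Our sphere must avoid $\kappa$ and may compress in the complement of $D$, so we give his argument in that setting instead of quoting its conclusion. A single $3\times3$ determinant then settles the hidden case.

Apart from textbook material, the proof quotes only Lickorish's characterization of rational tangles and the equivariant torus decomposition (Theorems~\ref{thm:Lickorish} and~\ref{thm:MS}). The latter takes the place of the results of Holzmann \cite{Hol} and Miyazaki--Motegi \cite{MM} used in \cite{DMV}. The longer argument of \cite{DMV} also shows that the companion given by a substantial sphere lies in $\D$. That supplement is not part of Theorem~\ref{thm:main}, and we do not reprove it.

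Section~\ref{sec:trees} collects the facts we need about spanning trees. The two implications are proved in Section~\ref{sec:satellites}.

\section{Spanning trees and unknotting crossings}\label{sec:trees}

The determinant of a link $L$ is the order of $H_1(\Sigma(L))$, or $0$ if this group is infinite. Colour the regions of a connected diagram of $L$ black and white. The \emph{Tait graph} has a vertex for each black region and an edge for each crossing, with weight $\pm1$ according to the type of the crossing. Deleting a row and the corresponding column from its weighted Laplacian gives the Goeritz matrix, which presents $H_1(\Sigma(L))$ \cite[Chapter~9]{LicBook}. By the matrix-tree theorem, $\det L$ is therefore the absolute value of the weighted count of spanning trees, each tree being weighted by the product of its edge weights.

Spanning trees correspond to the ways of smoothing every crossing so as to leave a single circle. The edges of the tree are the crossings at which the black regions are merged. In an alternating diagram all weights may be taken to be $+1$, so the determinant is the number of these smoothings. This also holds for disconnected alternating diagrams, where both numbers vanish.

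Let $G$ be the Tait graph of $D$. It has no loops or bridges, because $D$ is reduced. Passing to $D'$ changes the weight of $c$ to $-1$. So if $D_0$ and $D_1$ are the two smoothings of $D$ at $c$, then
\begin{equation}\label{eq:one}
|\det D_0-\det D_1|=\det D'=1 .
\end{equation}

\begin{lemma}\label{lem:prime}
The graph $G$ is not a union of two subgraphs that each have an edge and share only one vertex. Consequently, a circle in $S^2$ that crosses $D$ exactly twice crosses the same edge of $D$ both times.
\end{lemma}

\begin{proof}
In such a splitting, the subgraph not containing $c$ is connected and has no loops or bridges. It therefore has at least two spanning trees. Their number divides $\det D'=1$, which is absurd. A circle crossing $D$ twice meets only one black region, so it has no crossings on one of its sides.
\end{proof}

Let $T$ be a checkerboard-coloured alternating tangle diagram with four ends, and consider the smoothings of all its crossings that leave no closed circle. Let $p(T)$ be the number of these that connect the two black arcs of the boundary circle, and $q(T)$ the number that connect the two white arcs. If an alternating diagram $L$ is the union of tangles $T$ and $T'$, then counting smoothings gives
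\begin{equation}\label{eq:glue}
\det L=p(T)\,q(T')+q(T)\,p(T').
\end{equation}
In particular, $p(T)$ and $q(T)$ are the determinants of the two closures of $T$ by crossingless tangles.

\begin{lemma}\label{lem:twist}
Let $T$ be one side of a visible Conway sphere in $D$ that has crossings on both sides. Then $p(T),q(T)\ge1$. If one of these numbers is $1$, then $T$ is a row of half twists and the other is its number of crossings.
\end{lemma}

\begin{proof}
The sphere passes through black regions $u$ and $v$. It splits $G$ into two subgraphs that share only these vertices. Let $G_T$ be the one given by $T$. By Lemma~\ref{lem:prime}, $u\ne v$ and $G_T$ is connected. Now $p(T)$ counts the spanning trees of $G_T$, and $q(T)$ counts its two-component spanning forests that separate $u$ from $v$. Both numbers are therefore positive.

If $p(T)=1$, then $G_T$ is a tree. Its only leaves are $u$ and $v$, since $G$ has no bridges. So it is a path, with $q(T)$ edges. Exchanging the colours deals with the case $q(T)=1$.
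\end{proof}

\section{Satellite knots in $\D$}\label{sec:satellites}

A torus in $S^3\setminus K_D$ is \emph{essential} if it is incompressible and does not bound a tubular neighbourhood of $K_D$. The knot $K_D$ is a satellite precisely when such a torus exists.

\subsection{Winding numbers}
We begin by showing that a substantial sphere lifts to an essential torus. The following result takes care of its exterior.

\begin{thm}[Lickorish \cite{Lic}]\label{thm:Lickorish}
A two-string tangle in a ball is rational if and only if its double branched cover is a solid torus.
\end{thm}

\begin{prop}\label{prop:winding}
The preimage of a substantial Conway sphere bounds a knotted solid torus in $S^3$, in which $K_D$ has winding number at least two.
\end{prop}

\begin{proof}
Let $I$ and $E$ be the interior and exterior of the sphere. Let $I_0,I_1$ be the two smoothings of $I$ at $c$, and put $p_i=p(I_i)$ and $q_i=q(I_i)$. By \eqref{eq:one} and \eqref{eq:glue},
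\[
(p_0-p_1)\,q(E)+(q_0-q_1)\,p(E)=\pm1 .
\]
As $E$ is not rational, Lemma~\ref{lem:twist} gives $p(E),q(E)\ge2$. The two differences must therefore be non-zero and of opposite signs. Label the smoothings so that $p_0>p_1$ and $q_1>q_0$. If $p_0=q_1=1$, then $p(I)=p_0+p_1=1$ and $q(I)=q_0+q_1=1$, so that $I$ has only one crossing by Lemma~\ref{lem:twist}. This is excluded, and hence
\begin{equation}\label{eq:two}
p_0q_1-p_1q_0\ \ge\ p_0q_1-(p_0-1)(q_1-1)\ =\ p_0+q_1-1\ \ge\ 2 .
\end{equation}

The sphere lifts to a torus in $\Sigma(D')=S^3$. One side is $\Sigma(E)$, which is not a solid torus by Theorem~\ref{thm:Lickorish}. By Alexander's theorem, the other side $V$ is a knotted solid torus. Let $w\ge0$ be the winding number of $K_D$ in $V$, and let $Y$ be the exterior of $K_D$ in $V$.

The group $H_1(Y)\cong\mathbb Z^2$ has a basis consisting of a meridian $\mu$ of $K_D$ and a longitude $\ell$ of $V$. Write $[\,\cdot\,,\cdot\,]$ for the determinant in this basis. A suitable longitude of $K_D$ represents $w\ell$, and a meridian of $V$ represents $w\mu$. So any basis for the first homology of either boundary torus of $Y$ has determinant $\pm w$.

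Now $Y$ is the double branched cover of $I$ with a small ball about $c$ removed. The two smoothings of $c$ lift to Dehn fillings of one boundary torus, along slopes $\alpha_0,\alpha_1$ that form a basis. The two crossingless closures of $I$ lift to Dehn fillings of the other, along slopes $\beta,\beta'$ that form a basis. Filling both tori gives the double branched covers of the closures of $I_0$ and $I_1$, so
\[
\bigl|[\alpha_i,\beta]\bigr|=p_i,\qquad \bigl|[\alpha_i,\beta']\bigr|=q_i .
\]
The Pl\"ucker identity for four vectors in the plane and \eqref{eq:two} now yield
\begin{align*}
w^2=\bigl|[\alpha_0,\alpha_1][\beta,\beta']\bigr|
&=\bigl|[\alpha_0,\beta][\alpha_1,\beta']-[\alpha_1,\beta][\alpha_0,\beta']\bigr|\\
&\ge p_0q_1-p_1q_0\ge2 .\qedhere
\end{align*}
\end{proof}

\subsection{Surfaces avoiding the unknotting arc}
Call a closed connected surface $F\subset S^3\setminus\kappa$, transverse to $D$, \emph{admissible} if every component of its preimage in $S^3\setminus K_D$ is an essential torus. The points of $F\cap D$ are its \emph{punctures}. By the Riemann--Hurwitz formula, an admissible surface is a torus with no punctures or a sphere with four. We obtain one from the following special case of \cite[Theorem~8.6]{MS}; see also \cite{BS}.

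\begin{thm}[Meeks--Scott]\label{thm:MS}
Given a smooth orientation-preserving involution of a knot exterior, the tori of the JSJ decomposition can be chosen so that their union is invariant.
\end{thm}

If $K_D$ is a satellite, then its exterior has at least one JSJ torus. Hence some essential torus is either preserved by the covering involution or disjoint from its image. In the first case the involution preserves the side containing $K_D$, so the torus is transverse to the fixed set. In both cases it projects to an admissible surface.

\begin{lemma}\label{lem:swap}
Let $F$ be admissible. Let $\Delta\subset S^3\setminus\kappa$ be a disk with $\Delta\cap F=\partial\Delta$, meeting $D$ transversely in $n\le1$ interior points. Then $\partial\Delta$ bounds a disk $\Delta'\subset F$ with $n$ punctures, and $(F\setminus\Delta')\cup\Delta$ is admissible.
\end{lemma}

\begin{proof}
The preimage of $\Delta$ consists of disks, so $\partial\Delta$ lifts to inessential curves on the preimage of $F$. Thus $\partial\Delta$ is not an essential curve on a torus, nor does it split four punctures into pairs. It therefore bounds a disk $\Delta'\subset F$ with at most one puncture. There are exactly $n$, since the sphere $\Delta\cup\Delta'$ meets $D$ an even number of times. As $S^3\setminus K_D$ is irreducible, exchanging the lifted disks changes each torus by an isotopy.
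\end{proof}

We recall Menasco's standard position \cite{Men}. Place a small ball, or \emph{bubble}, at each crossing. The overpass runs over its upper hemisphere, the underpass runs under its lower hemisphere, and the \emph{crossing arc} is its vertical axis. Let $S_+$ and $S_-$ be the spheres obtained from $S^2$ by following the upper and the lower hemispheres. Let $B_+$ and $B_-$ be the balls above $S_+$ and below $S_-$. A \emph{face} is a region of $D$ with the bubbles removed. It is a polygon whose sides lie alternately on $D$ and on bubbles.

After an isotopy preserving $D$ and $\kappa$, an admissible surface $F$ is transverse to $S_\pm$ and meets each bubble in a stack of saddles, one for each intersection with the crossing arc. In particular, it misses the bubble at $c$. We say that a Conway sphere in this position is \emph{hidden} if the following hold.
\begin{itemize}
\item It has exactly two saddles, at distinct crossings $x$ and $y$.
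\item It meets the rest of $S^2$ in four paths from $x$ to $y$, each with one puncture.
\item Each of the four \emph{sectors} between these paths contains a crossing other than $x$ and $y$.
\end{itemize}

\begin{lemma}\label{lem:position}
If $K_D$ is a satellite, then some admissible surface is a visible or hidden Conway sphere.
\end{lemma}

\begin{proof}
This is Menasco's argument, carried out in the complement of $\kappa$. The plan is to show that every innermost curve of $F\cap S_\pm$ uses up at least two punctures.

Choose an admissible $F$ in standard position with the fewest saddles and, subject to that, the fewest curves in $F\cap S_+$ and $F\cap S_-$. There is at least one curve, since an incompressible torus does not lie in a ball. A curve passes from one face to the next at a \emph{corner}. This is of type P if it is a puncture, and of type S if it runs across a hemisphere along the edge of a saddle. We argue on $S_+$; the same statements hold on $S_-$.

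\begin{claim}\label{cl:disk}
Every curve of $F\cap S_+$ bounds a disk component of $F\cap B_+$.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise, take a curve that is innermost on $S_+$ among those that do not. Its push-off into $F\cap B_+$ bounds a disk $\Delta$ in the interior of $B_+$ with $\Delta\cap F=\partial\Delta$. The disk $\Delta'$ of Lemma~\ref{lem:swap} must meet $S_+$. Exchanging it for $\Delta$ reduces the number of curves and adds no saddles.
\end{proof}

In particular, no curve lies in a single face, as $F$ would then be a sphere without punctures.

\begin{claim}\label{cl:arc}
No arc of $F$ in a face has its ends on the same side or on adjacent sides.
\end{claim}

\begin{proof}[Proof of Claim]
An outermost such arc cuts off a disk $\epsilon$ from the face, with interior disjoint from $F$. If both ends are on an edge of $D$, then the frontier of a neighbourhood of $\epsilon$, taken on its side of $F$, is a disk missing $D$ whose boundary splits the punctures into pairs. This contradicts Lemma~\ref{lem:swap}.

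Otherwise, extend $\epsilon$ into the bubble as far as the crossing arc, either between two saddles or between a saddle and a strand. Pushing $F$ across the extended disk removes two saddles in the first case. In the second it slides a puncture past the end of the crossing arc and removes one saddle.
\end{proof}

The projection of a curve to $S^2$ crosses $D$ once at each corner, so the number of corners is even. If there were two, they would lie over the same edge of $D$ by Lemma~\ref{lem:prime}. Each would then be a puncture on that edge or lie on the bubble at its underpassing end, contrary to Claim~\ref{cl:arc}. So \emph{every curve has at least four corners}.

\begin{claim}\label{cl:inner}
Suppose that a curve $\gamma$ bounds a disk $\delta\subset S_+$ whose interior misses $F$. Then at each S corner of $\gamma$, the disk $\delta$ lies on the side away from the overpass.
\end{claim}

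\begin{proof}[Proof of Claim]
Otherwise $\delta$ contains a strip of the hemisphere between two arcs of $F$, and both arcs belong to $\gamma$. By Claim~\ref{cl:disk}, an arc across the strip and an arc in $F\cap B_+$ cobound a disk $\epsilon\subset B_+$ whose interior misses $F$. If the strip lies between two different saddles, we extend $\epsilon$ to the crossing arc and remove both saddles as before.

If not, the strip lies between the two upper edges of the top saddle and contains the overpass. Extend $\epsilon$ down to this saddle, through the crossing arc, to get a disk with boundary on $F$ that meets $D$ once. A small push-off $\Delta$ to either side misses all the crossing arcs. For one of the two sides, the disk $\Delta'$ of Lemma~\ref{lem:swap} contains the point where the saddle meets the crossing arc. Exchanging $\Delta'$ for $\Delta$ reduces the number of saddles.
\end{proof}

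Since $D$ is alternating, at two consecutive S corners of a curve the overpass lies once on its left and once on its right. By Claim~\ref{cl:inner}, an innermost curve has no two consecutive S corners. It therefore has at least two punctures, and if it has exactly two then its corners read PSPS. In particular, $F$ is a sphere with four punctures.

If $F$ has no saddles, then there is just one curve and $F$ is visible. Suppose that $F$ has a saddle. Then $F\cap S_+$ is not a single curve, since Claim~\ref{cl:inner} would apply on both of its sides. So there are two innermost curves on $S_+$. They must both read PSPS, and together they contain all the punctures. The same holds on $S_-$. The two upper curves and the two lower curves thus meet the faces in the same eight arcs, namely those that end at a puncture. Hence the four disks they bound, together with the saddles they meet, form a closed surface, which is all of $F$. It follows that $F$ has two saddles, and that the eight arcs form four paths between bubbles, each with one puncture.

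If a path returned to the bubble it started from, its two faces would share an edge of $D$ at that bubble. By Lemma~\ref{lem:prime} the puncture would lie on this edge, contrary to Claim~\ref{cl:arc}. So the saddles lie at distinct crossings $x$ and $y$, and all four paths join $x$ to $y$. Finally, in a sector without crossings the edge leaving $x$ would run to one of the two punctures on the boundary of the sector, again contrary to Claim~\ref{cl:arc}. Thus $F$ is hidden.
\end{proof}

\subsection{Finding a substantial Conway sphere}
It remains to pass from a hidden sphere to a visible one. We use the boundary of a sector, as in \cite{DMV} and \cite[Proposition~3.2]{HTT}. The factorization at the end of the next proof is the numerical form of a connected sum found in \cite{DMV}.

\begin{lemma}\label{lem:hidden}
If there is an admissible hidden sphere $F$, then $D$ contains a substantial Conway sphere.
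\end{lemma}

\begin{proof}
Number the four paths cyclically, and let $T_i$ be the tangle in the sector between paths $i$ and $i+1$. We may assume that $c$ lies in $T_1$. A thin ball about $T_1$ is disjoint from $F$, and its boundary is a visible Conway sphere $C$. The exterior of $C$ contains $F$, so its double branched cover contains an incompressible torus and is not a solid torus. The exterior of $C$ is therefore not rational, and $C$ is substantial unless $c$ is the only crossing of $T_1$.

Suppose that this is the case. Let $v_i$ be the black region met by path $i$. Each path changes colour once, so one of the crossings $x,y$ joins $v_1$ to $v_3$ and the other joins $v_2$ to $v_4$. Thus $G$ is the complete graph on $v_1,\dots,v_4$ with each edge $v_iv_{i+1}$ replaced by $G_{T_i}$.

For $i=2,3,4$, put $p_i=p(T_i)$, $q_i=q(T_i)$ and $t_i=p_i/q_i$; here $p_i,q_i\ge1$ by Lemma~\ref{lem:twist}. A spanning tree of $G$ meets $G_{T_i}$ in one of the $p_i$ trees or one of the $q_i$ forests described in the proof of that lemma. So the weighted count of trees for $D'$ is $q_2q_3q_4$ times the count for the complete graph with weights $-1,t_2,t_3,t_4$ on $v_1v_2,v_2v_3,v_3v_4,v_4v_1$ and weight $1$ on the two diagonals. The Laplacian of this graph, with $v_4$ deleted, is
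\[
\begin{pmatrix}
t_4&1&-1\\
1&t_2&-t_2\\
-1&-t_2&1+t_2+t_3
\end{pmatrix}.
\]
Adding the second row to the third shows that its determinant is $(1+t_3)(t_2t_4-1)$. Hence
\[
1=\det D'=(p_3+q_3)\,|p_2p_4-q_2q_4| ,
\]
which is impossible because $p_3+q_3\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(ii)\Rightarrow(i)$: By Proposition~\ref{prop:winding}, $K_D$ lies in a knotted solid torus with winding number at least two. It is then neither contained in a ball in that solid torus nor isotopic to its core, so it is a satellite.

$(i)\Rightarrow(ii)$: Lemma~\ref{lem:position} provides an admissible sphere $F$ that is hidden or visible. If it is hidden, apply Lemma~\ref{lem:hidden}. If it is visible, then its exterior is not rational, since its preimage is incompressible. Its interior contains a crossing other than $c$, since its preimage does not bound a tubular neighbourhood of $K_D$. So $F$ is substantial.
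\end{proof}

\end{document}
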